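\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}

\title[A conformal approach to imaginary Spin$^c$-Killing spinors]{A conformal approach to generalized imaginary \texorpdfstring{Spin$^c$}{Spin-c}-Killing spinors}
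\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be a generalized imaginary $\Spin^c$-Killing spinor with Dirac current $V$. We show that one explicit conformal change, defined on the whole manifold, produces a parallel spinor and, in dimension at least three, makes $V$ parallel or homothetic. This gives a short proof of Carmona Jim\'enez's description of the manifolds carrying such spinors without ambient completeness. His type~I theorem is proved as stated. His theorems on type~II spinors and on zeros of $V$ are false as stated: we prove corrected versions and give counterexamples to the original ones in every even dimension $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

Parallel spinors are governed by holonomy, and other spinorial equations are often best understood by reducing them to the parallel case. For real Killing spinors the reduction is B\"ar's cone construction \cite{Bar93}. In this article we treat the imaginary case by a conformal change of the manifold itself.

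Let $(M^n,g)$ be a connected Riemannian $\Spin^c$-manifold with auxiliary connection $A$. A \emph{generalized imaginary $\Spin^c$-Killing spinor} is a non-trivial solution of
\begin{equation}\label{eq:killing}
\nabla_X\psi=i\mu\,X\cdot\psi\qquad(X\in TM),
\end{equation}
with $\mu\not\equiv0$ a smooth real function. Its \emph{Dirac current} $V$ is given by $g(V,X)=i\langle X\cdot\psi,\psi\rangle$. The function $q=|\psi|^4-|V|^2$ is a non-negative constant, and $\psi$ has \emph{type~I} if $q=0$ and \emph{type~II} if $q>0$. Away from the zeros of $V$ we write $\xi=V/|V|$ and $\D=\xi^\perp$.

Complete manifolds with such spinors were classified by Baum \cite{Baum89} and Rademacher \cite{Rad91} in the spin case, and by Gro{\ss}e and Nakad \cite{GN15} in the $\Spin^c$ case. Lockman \cite{Loc25} treated type~I when $\xi$ is complete. Pure spinors in odd dimension and the dimensions two and three are studied in \cite{CGS26a,CGS26b}. The main result of Carmona Jim\'enez \cite[Thms.~4.8, 4.10, 4.13]{CJ26} dispenses with completeness of $g$. It consists of three assertions, of which the first two assume that $V$ has no zeros and that $\xi$ or the leaves of $\D$ are complete.
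\begin{itemize}
\item[(I)] In type~I, $M$ is a warped product or a mapping torus whose fibre carries a parallel spinor.
\item[(II)] In type~II with $n\geq3$, the function $\mu$ is constant, $A$ is flat, and
\[
(M,g)\cong\bigl((0,t_m)\times F,\ dt^2+\sinh^2(2\mu t)\,h\bigr),
\]
where $F$ has real Killing spinors with Killing numbers $\pm\mu$. Unless $M$ is locally hyperbolic, $F$ is strictly nearly K\"ahler of dimension $6$ or Einstein--Sasakian of dimension $4k+1$.
\item[(III)] If $n\geq3$ and $V$ has a zero, then $M$ is locally hyperbolic.
\end{itemize}

Our first aim is a simpler proof. Rescale $\psi$ so that $q\in\{0,1\}$ and put
\[
\bar g=(|\psi|^2+q)^{-2}g,\qquad
\varphi=(|\psi|^2+q)^{-1/2}\bigl((1+|\psi|^2)\psi-iV\cdot\psi\bigr).
\]
A few lines of computation give
\[
\bar\nabla\varphi=0,\qquad \bar\nabla V=2q\mu\,\Id
\]
on all of $M$, for both types. The constancy of $\mu$ in type~II then follows from one curvature identity, the spinors on the leaves are restrictions of $\varphi$, and $\bar g$ is Euclidean near a zero of $V$. The global splitting comes directly from the flow of $\xi$. This replaces the vectorial connections, the eigenspinor computations, the de Rham type splitting theorem, the study of deck transformations and the curvature expansion at a zero that are used in \cite{CJ26}. No lemma of \cite{CJ26} or \cite{GN15} is needed. To identify $F$ in type~II we use the holonomy theorems of Gallot and Wang, which also underlie the classifications quoted in \cite{CJ26}.

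Our second aim is to correct the statements, because \emph{(II) and (III) are false as they stand}. Precisely, we prove the following.
\begin{itemize}
\item Assertion (I) holds unchanged (Theorem~\ref{thm:I}).
\item In (II), the interval must be allowed to be any $(a,b)\subset(0,\infty)$. All other claims hold unless $n$ is even and $\varphi$ is a half-spinor. In that case they can fail, and we determine the possible fibres (Theorem~\ref{thm:II}).
\item Assertion (III) always holds near the zeros of $V$. It holds on all of $M$ exactly when $A$ is flat. This includes the spin case and the case of complete leaves (Theorem~\ref{thm:III}).
\end{itemize}
Examples~\ref{ex:II} and~\ref{ex:III} show that none of these corrections can be omitted.

Several of our tools are borrowed. The spinor $(1+|\psi|^2)\psi-iV\cdot\psi$ is a twistor spinor, and rescaling a metric by the norm of a twistor spinor is a classical device \cite{Fri90,BFGK91}. In type~I, $\bar g$ is the metric $|V|^{-2}g$ already used in \cite{CJ26}. A related reduction to parallel spinors, on a Lorentzian cone, is described in \cite{Lei22}. Splitting along the flow of a closed conformal field appears in \cite{Rad91,Loc25}; for complete leaves, Lemma~\ref{lem:split} gives a direct proof of what \cite{CJ26} takes from \cite{PR93}. The holonomy argument in Theorem~\ref{thm:II} follows B\"ar \cite{Bar93} and Moroianu \cite{Mor97}.

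Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:examples} derives the basic identities and presents the counterexamples. Section~\ref{sec:main}, which is independent of the examples, proves the three theorems.

\section{Preliminaries}\label{sec:prelim}

Manifolds are connected and oriented, and $n\geq2$. We write $\Sigma M$ for the spinor bundle, $\nabla$ for both the Levi-Civita and the $\Spin^c$-connection, and $i\Omega$ for the curvature of $A$. Vectors act on spinors skew-Hermitianly with $X\cdot X=-|X|^2$, so a non-zero real vector acts invertibly. For even $n$, a \emph{half-spinor} is a section of $\Sigma^+M$ or of $\Sigma^-M$. The formulas of Section~\ref{sec:formulas} can be found in \cite{Fri00,BHMMM15}.

\subsection{Curvature, conformal changes and hypersurfaces}\label{sec:formulas}
With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and an orthonormal frame $(e_j)$, the curvature of $\Sigma M$ is
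\begin{equation}\label{eq:curv}
R^\Sigma(X,Y)=\frac14\sum_j e_j\cdot R(X,Y)e_j+\frac i2\,\Omega(X,Y).
\end{equation}
Its contraction shows that a parallel spinor $\varphi$ satisfies
\begin{equation}\label{eq:ricci}
\Ric(X)\cdot\varphi=i\,(X\lrcorner\,\Omega)\cdot\varphi .
\end{equation}
If $\varphi\neq0$, then $\Ric$ and $\Omega$ therefore vanish at the same points.

Let $\bar g=w^{-2}g$ with $w>0$, and keep $A$ fixed. The two spinor bundles are identified isometrically, Clifford multiplication by $X$ for $\bar g$ being $w^{-1}X\cdot{}$. With the right-hand sides computed for $g$,
\begin{align}
\bar\nabla_XY&=\nabla_XY-w^{-1}\bigl(X(w)Y+Y(w)X-g(X,Y)\grad w\bigr),\label{eq:confY}\\
\bar\nabla_X(w^{-1/2}\sigma)&=w^{-1/2}\Bigl(\nabla_X\sigma+\frac1{2w}\,X\cdot\grad w\cdot\sigma\Bigr).\label{eq:confS}
\end{align}

Let $F$ be a hypersurface with unit normal $\nu$. Then $\Sigma M|_F$ carries the Clifford multiplication and connection
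\begin{equation}\label{eq:gauss}
X\bullet\varphi=X\cdot\nu\cdot\varphi,\qquad
\nabla^F_X\varphi=\nabla_X\varphi+\tfrac12(\nabla_X\nu)\bullet\varphi .
\end{equation}
The operator $\nu\cdot{}$ is $\nabla^F$-parallel and anticommutes with $X\bullet{}$. The spinor bundle $\Sigma F$ of the induced $\Spin^c$-structure is $\Sigma M|_F$ for odd $n$, but only $\Sigma^+M|_F$ for even $n$.

\subsection{Cones and holonomy}\label{sec:cones}
The cone over $(F,h_0)$ is $(0,\infty)\times F$ with the metric $dr^2+r^2h_0$. In terms of the vectors $\partial_r$ and $X/r$, $X\in TF$, its connection is pulled back from $F$. Hence each slab $(r_1,r_2)\times F$ has the holonomy of the whole cone, and parallel tensors on a slab extend to the cone.

The manifold $F$ is Sasakian when the cone is K\"ahler, and Einstein--Sasakian when the cone is also Ricci-flat. A parallel $G_2$-structure on the cone corresponds to a strictly nearly K\"ahler structure on $F$, and a parallel $\Spin(7)$-structure to a nearly parallel $G_2$-structure \cite{Bar93}.

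For a constant $\mu\neq0$, the substitution $r=\tanh(|\mu|t)/(2|\mu|)$ gives
\begin{equation}\label{eq:cone}
dt^2+\sinh^2(2\mu t)\,h=(1+\cosh2\mu t)^2\,\bigl(dr^2+4\mu^2r^2h\bigr).
\end{equation}
The left-hand side has sectional curvature $-4\mu^2$ on planes containing $\partial_t$, and $-4\mu^2+(K_h-4\mu^2)/\sinh^2(2\mu t)$ on planes tangent to $F$. It has constant curvature if the cone is flat. Otherwise its curvature is non-constant, and unbounded as $t\to0$.

A non-zero spinor $\varphi$ in even dimension is \emph{pure} if $X\cdot\varphi=iJX\cdot\varphi$ for all $X$ and some orthogonal complex structure $J$, which $\varphi$ then determines. A pure spinor is an eigenvector of every $X\cdot JX$, hence of the volume element, so it is a half-spinor.

\begin{theorem}[Gallot \cite{Gal79}]\label{thm:gallot}
The cone over a complete simply connected Riemannian manifold of dimension at least two is flat or has irreducible holonomy.
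\end{theorem}

\begin{theorem}[Wang \cite{Wan89}]\label{thm:wang}
Let $H$ be the holonomy group of a simply connected irreducible spin manifold of dimension $n\geq3$ with a non-zero parallel spinor. Then one of the following holds.
\begin{enumerate}
\item $H=G_2$, $n=7$, and the fixed spinors form a line.
\item $H=\SU(m)$, $n=2m$ with $m$ odd, and the fixed spinors of each chirality form a line of pure spinors.
\item $H=\SU(m)$ with $n=2m$ and $m$ even, or $H=\Sp(k)$ with $n=4k$, or $H=\Spin(7)$ with $n=8$, and all fixed spinors have the same chirality.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:wang} rests on Berger's list and does not require completeness; it is applied to cones in \cite{Bar93}. We also use that an Einstein metric in dimension $n\geq3$ is real-analytic in harmonic coordinates \cite{DK81}.

\section{Motivation and examples}\label{sec:examples}

\subsection{Basic properties}
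Let $\psi$ solve \eqref{eq:killing} and put $f=|\psi|^2$. Since $\psi$ is parallel for the connection $\nabla_X-i\mu X\cdot{}$, it has no zeros. Differentiating gives $X(f)=2\mu\,g(V,X)$ and
\[
g(\nabla_XV,Y)=-\mu\langle(X\cdot Y+Y\cdot X)\cdot\psi,\psi\rangle=2\mu f\,g(X,Y).
\]
That is,
\begin{equation}\label{eq:basic}
\grad f=2\mu V,\qquad\nabla V=2\mu f\,\Id ,
\end{equation}
and so $q=f^2-|V|^2$ is constant. Define
\[
\hat\psi=f\psi-iV\cdot\psi .
\]
As $iV\cdot{}$ is Hermitian with square $|V|^2$, we have
\begin{equation}\label{eq:hat}
\langle\hat\psi,\psi\rangle=q,\qquad|\hat\psi|^2=qf,\qquad iV\cdot\hat\psi=q\psi-f\hat\psi .
\end{equation}
Thus $q\geq0$, and type~I means $\hat\psi=0$. Multiplying $\psi$ by a positive constant does not change $\mu$, $\xi$ or $\D$, so from now on $q\in\{0,1\}$.

\begin{definition}
A type~II spinor $\psi$ with $q=1$ is \emph{exceptional} if $n$ is even and $\psi+\hat\psi$ is a half-spinor.
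\end{definition}

\subsection{Examples}
In the Poincar\'e ball, imaginary Killing spinors are built from constant spinors and the position vector. The same formula works on any cone with a parallel half-spinor.

\begin{lemma}\label{lem:ball}
Let $(M,\bar g)$ be an even-dimensional $\Spin^c$-manifold with a parallel half-spinor $\varphi$, $|\varphi|^2=\frac12$, and a vector field $E$ with $\bar\nabla E=\Id$ and $|E|<1$. Using the norms and Clifford multiplication of $\bar g$, put
\[
v=\tfrac12(1-|E|^2),\qquad g=v^{-2}\bar g,\qquad\psi=v^{-1/2}(\varphi+iE\cdot\varphi).
\]
Then $\psi$ is an exceptional type~II solution of \eqref{eq:killing} on $(M,g)$, with $\mu=\frac12$ and $V=E$.
\end{lemma}

\begin{proof}
Let $\sigma=\varphi+iE\cdot\varphi$. Then $\bar\nabla_X\sigma=iX\cdot\varphi$, $\grad_{\bar g}v=-E$ and $E\cdot\sigma=-i(\sigma-2v\varphi)$. Formula \eqref{eq:confS}, with the roles of the two metrics exchanged, gives
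\[
\nabla_X\psi=v^{-1/2}\Bigl(iX\cdot\varphi-\frac1{2v}X\cdot E\cdot\sigma\Bigr)=\frac i2\,v^{-1}X\cdot\psi ,
\]
which is \eqref{eq:killing} for $g$. Since $\varphi$ and $E\cdot\varphi$ have opposite chirality, $f=v^{-1}-1$. Hence $V=\grad_gf=E$ by \eqref{eq:basic}, and $q=f^2-v^{-2}|E|^2=1$. Finally, $\psi+\hat\psi=v^{-1}(\psi-iE\cdot\psi)=2v^{-1/2}\varphi$.
\end{proof}

We apply the lemma to a deformation of $\C^m$, $m\geq2$. Choose a smooth function $\beta\leq0$ on $\C P^{m-1}$ whose support is neither empty nor all of $\C P^{m-1}$. Take it so $C^2$-small that $\rho=|z|^2e^{\beta([z])}$ is the potential of a K\"ahler metric $g_\beta=\mathrm{Re}\sum\rho_{j\bar k}\,dz^jd\bar z^k$ on $\C^m\smallsetminus\{0\}$. By homogeneity, the Euler field $E$ satisfies $\mathcal L_Eg_\beta=2g_\beta$ and $E^\flat=\frac12d\rho$. So its covariant derivative is $\Id$, $|E|^2=\rho$, and $g_\beta$ is a cone over $\{\rho=1\}$.

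This cone is not Ricci-flat. Otherwise the functions $\rho_{j\bar k}$ would be analytic, because holomorphic coordinates are harmonic. They equal $\delta_{jk}$ on an open set, so we would get $\rho=|E|^2=|z|^2$ everywhere. Thus $\Ric\neq0$ along some ray. Like every K\"ahler manifold, the cone has a canonical $\Spin^c$-structure with the parallel half-spinor $1\in\Lambda^{0,0}$. By \eqref{eq:ricci}, $\Omega\neq0$ along that ray.

\begin{example}[Counterexamples to (II)]\label{ex:II}
Apply Lemma~\ref{lem:ball} to $g_\beta$ on $\{0<\rho<1\}$. The spinor has type~II, $V$ has no zeros, and the leaves are the compact level sets of $\rho$. However, $A$ is not flat. By \eqref{eq:cone}, $g$ is not locally hyperbolic, although $n=2m\geq4$ is arbitrary.

The subset $\{\frac14<\rho<\frac12\}$ also has compact leaves. Its curvature is bounded and non-constant, so it is not a warped product of the form \eqref{eq:cone} over any interval $(0,t_m)$.

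The list of fibres in (II) is incomplete even for spin manifolds. The cone over the squashed $7$-sphere is not flat and has a parallel half-spinor \cite{Bar93}, so its part $\{r<1\}$ yields a non-hyperbolic spin example with $n=8$.
\end{example}

\begin{example}[Counterexample to (III)]\label{ex:III}
Let
\[
M=\{|z|<1\}\smallsetminus\bigl\{\tfrac13\leq|z|\leq\tfrac23,\ [z]\in\supp\beta\bigr\}\subset\C^m .
\]
This is an inner ball joined to an outer shell by radial segments, so it is open and connected. Let $\bar g$ be Euclidean where $|z|<\frac23$ and equal to $g_\beta$ where $|z|>\frac13$. The two definitions agree on their overlap in $M$. Then $\bar g$ is K\"ahler, $\bar\nabla E=\Id$ and $|E|\leq|z|<1$. Lemma~\ref{lem:ball} gives an imaginary Killing spinor whose Dirac current vanishes at the origin. On the outer shell, $g$ does not have constant curvature.
\end{example}

\begin{remark}
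The proof of (II) in \cite{CJ26} produces two Killing spinors in $\Sigma M|_F$ and then treats both as sections of $\Sigma F$, which is not justified for even $n$. The proof of (III) spreads constant curvature by connectedness, but the curvature of the leaves need not propagate along them.
\end{remark}

\section{Manifolds with generalized imaginary \texorpdfstring{Spin$^c$}{Spin-c}-Killing spinors}\label{sec:main}

In this section $\psi$ is a generalized imaginary $\Spin^c$-Killing spinor on $(M,g)$ with $q\in\{0,1\}$, and
\[
w=f+q,\qquad\bar g=w^{-2}g,\qquad\varphi=w^{-1/2}(\psi+\hat\psi).
\]
Note that $|V|^2=f^2-q^2=(f-q)w$. We first study $\bar g$, and then treat the cases without and with zeros of $V$.

\subsection{The conformal model}

\begin{proposition}\label{prop:model}
The spinor $\varphi$ is non-zero and $\bar\nabla$-parallel, and $\bar\nabla V=2q\mu\,\Id$.
\end{proposition}

\begin{proof}
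By \eqref{eq:basic} and the Clifford relation,
\[
\nabla_X\hat\psi=2\mu\,g(V,X)\psi-i\mu fX\cdot\psi+\mu V\cdot X\cdot\psi=-i\mu X\cdot\hat\psi .
\]
Put $\sigma=\psi+\hat\psi$. By \eqref{eq:hat}, $\langle\sigma,\psi\rangle=w>0$ and
\[
iV\cdot\sigma=(f+q)\psi-(f+1)\hat\psi=w(\psi-\hat\psi),
\]
where the last step uses that $q=1$ or $\hat\psi=0$. Since $\grad w=2\mu V$, we get
\[
\nabla_X\sigma=i\mu X\cdot(\psi-\hat\psi)=-\frac1{2w}\,X\cdot\grad w\cdot\sigma .
\]
Thus $\bar\nabla\varphi=0$ by \eqref{eq:confS}. Finally, \eqref{eq:confY} gives $\bar\nabla_XV=2\mu(f-|V|^2/w)X=2q\mu X$.
\end{proof}

\begin{lemma}\label{lem:const}
If $n\geq3$ and $\psi$ has type~II, then $\mu$ is constant.
\end{lemma}

\begin{proof}
In this proof everything refers to $\bar g$. Let $G=2\grad\mu$. From $\bar\nabla V=2\mu\,\Id$ we obtain $\bar R(Y,Z)V=\bar g(G,Y)Z-\bar g(G,Z)Y$, and by pair symmetry
\[
\bar R(V,X)Y=\bar g(G,Y)X-\bar g(X,Y)G .
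\]
At any point we can choose $X\neq0$ with $\bar g(G,X)=\Omega(V,X)=0$, because $n\geq3$. Then \eqref{eq:curv} gives $0=\bar R^\Sigma(V,X)\varphi=\frac12\,G\cdot X\cdot\varphi$. Hence $G=0$.
\end{proof}

\subsection{When the Dirac current has no zeros}
Assume that $V$ has no zeros, and put
\[
u=|V|,\qquad h=u^{-2}(g-\xi^\flat\otimes\xi^\flat).
\]
By \eqref{eq:basic},
\begin{equation}\label{eq:xi}
du=2\mu f\,\xi^\flat,\qquad\nabla_X\xi=\frac{2\mu f}{u}\bigl(X-g(X,\xi)\xi\bigr).
\end{equation}
So $\xi^\flat$ is closed, $\D$ is integrable, and $u$ and $f$ are constant on each leaf. Moreover, $\mathcal L_\xi\xi^\flat=0$ and $\mathcal L_\xi h=0$. On a leaf, $h$ is a constant multiple of the induced metric.

\begin{lemma}\label{lem:leaves}
Let $F$ be a leaf of $\D$. In type~I, $\Sigma F$ has a non-zero parallel section. In type~II with $n\geq3$, the bundle $\Sigma M|_F$ has non-zero Killing spinors on $(F,h)$ with Killing numbers $\mu$ and $-\mu$. If $\psi$ is not exceptional, both can be chosen in $\Sigma F$.
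\end{lemma}

\begin{proof}
Along $F$, the function $c=|V|_{\bar g}$ is constant and $\bar g|_F=c^2h$. The $\bar g$-unit normal $\nu=V/c$ satisfies $\bar\nabla_X\nu=(2q\mu/c)X$ for $X\in TF$. By \eqref{eq:gauss}, $\varphi|_F$ is a Killing spinor with Killing number $q\mu/c$ for $\bar g|_F$, that is, $q\mu$ for $h$. Then $\nu\cdot\varphi$ has Killing number $-q\mu$.

For odd $n$ both spinors lie in $\Sigma F$. For even $n$, write $\varphi=\varphi_++\varphi_-$ according to chirality. Then $\varphi_+$ and $\nu\cdot\varphi_-$ lie in $\Sigma F$ and have Killing numbers $q\mu$ and $-q\mu$. At least one is non-zero, and in the non-exceptional type~II case both are.
\end{proof}

We now pass from one leaf to the whole manifold by means of the flow $\Phi$ of $\xi$.

\begin{lemma}\label{lem:split}
Suppose that $\xi$ is complete or that the leaves of $\D$ are complete, and let $F$ be a leaf. All maximal integral curves of $\xi$ starting on $F$ have the same domain $I$. The map $P(t,x)=\Phi_t(x)$ sends $I\times F$ onto $M$, the function $u\circ P$ depends only on $t$, and
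\[
P^*g=dt^2+u(t)^2h .
\]
Either $P$ is an isometry, or $I=\R$ and there is $\tau>0$ such that $u$ is $\tau$-periodic, $\Phi_\tau(F)=F$, and $P$ identifies $M$ with the quotient of $\R\times F$ by the isometry $(t,x)\mapsto(t+\tau,\Phi_{-\tau}(x))$.
\end{lemma}

\begin{proof}
Wherever it is defined, $\Phi_t$ preserves $\xi^\flat$ and $h$. It therefore takes a curve in a leaf to a curve in a leaf with the same $h$-speed.

\emph{The domain.} Only the case of complete leaves needs proof. Fix $T$, say $T>0$, and let $U\subset F$ be the open set on which $\Phi_T$ is defined. If $U$ is neither empty nor $F$, there is a smooth path $\gamma\colon[0,1]\to F$ with $\gamma([0,1))\subset U$ and $\gamma(1)\notin U$. For $s<1$ and $t\in[0,T]$, put $c_s(t)=\Phi_t(\gamma(s))$. For fixed $t$, the curve $s\mapsto c_s(t)$ stays in one leaf and has $g$-speed $u(c_0(t))\,|\gamma'(s)|_h$, which is bounded uniformly in $s$ and $t$. As the leaves are complete, $c_s$ converges uniformly on $[0,T]$ when $s\to1$. A uniform limit of integral curves is an integral curve, as one sees from the integral equation in charts. This limit starts at $\gamma(1)$, so $\gamma(1)\in U$, a contradiction.

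\emph{The metric.} For $t\in I$, the map $\Phi_t$ sends $F$ into a leaf $F'$. By the first step, $\Phi_{-t}$ is defined on all of $F'$, so $\Phi_t(F)=F'$. Hence $u\circ P$ depends only on $t$, and the invariance of $\xi^\flat$ and $h$ gives the formula for $P^*g$. In particular, $P$ has open image. The images obtained from different leaves are equal or disjoint, and they cover the connected manifold $M$. So $P$ is onto.

\emph{The fibres.} Let $\Gamma=\{t\in I:\Phi_t(F)=F\}$. Then $P(t,x)=P(t',x')$ exactly when $t-t'\in\Gamma$ and $x'=\Phi_{t-t'}(x)$. If $\Gamma=\{0\}$, then $P$ is an isometry. Otherwise $I=\R$, because $I+t=I$ for $t\in\Gamma$, and $\Gamma$ is a group of periods of $u$. By \eqref{eq:xi}, $u$ is not constant, since $\mu\not\equiv0$. Therefore $\Gamma=\tau\mathbb Z$ for some $\tau>0$.
\end{proof}

\begin{theorem}\label{thm:I}
Let $\psi$ have type~I, and suppose that $\xi$ is complete or that the leaves of $\D$ are complete. Then there are an open interval $I\ni0$ and a manifold $(F,h)$ with a non-zero parallel $\Spin^c$-spinor such that one of the following holds for
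\[
W=\bigl(I\times F,\ dt^2+e^{4\int_0^t\mu(s)\,ds}\,h\bigr).
\]
\begin{enumerate}
\item $(M,g)$ is isometric to $W$.
\item $I=\R$, the function $\mu(t)$ has a period $\tau>0$ with $\int_0^\tau\mu=0$, and $(M,g)$ is the quotient of $W$ by $(t,x)\mapsto(t+\tau,\theta(x))$ for an isometry $\theta$ of $F$. In particular, the universal cover of $M$ is the corresponding warped product $\R\times\widetilde F$, and its deck transformations have the form $(t,x)\mapsto(t+k\tau,\tilde\theta(x))$ with $k\in\mathbb Z$ and $\tilde\theta$ an isometry of $\widetilde F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $u=f>0$. Choose a leaf $F$ and scale $\psi$ so that $u=1$ on $F$. In Lemma~\ref{lem:split}, equation \eqref{eq:xi} reads $u'=2\mu u$. So $\mu$ is a function of $t$ and $u=\exp(2\int_0^t\mu)$. If $u$ has period $\tau$, then so does $\mu$, and $\int_0^\tau\mu=0$. The deck transformations in (2) are the lifts of the powers of $(t,x)\mapsto(t+\tau,\theta(x))$. Lemma~\ref{lem:leaves} supplies the parallel spinor.
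\end{proof}

\begin{theorem}\label{thm:II}
Let $n\geq3$, let $\psi$ have type~II, and let $V$ have no zeros. Suppose that $\xi$ is complete or that the leaves of $\D$ are complete. Then $\mu$ is constant, $\xi$ is not complete, and the following hold.
\begin{enumerate}
\item For some $0\leq a<b\leq\infty$ and a complete manifold $(F,h)$,
\[
(M,g)\cong\bigl((a,b)\times F,\ dt^2+\sinh^2(2\mu t)\,h\bigr),
\]
and $\Sigma M|_F$ has non-zero real Killing spinors with Killing numbers $\mu$ and $-\mu$.
\item Suppose that $\psi$ is not exceptional, as is always the case for odd $n$. Then both Killing numbers occur in $\Sigma F$, and $A$ is flat. Unless $M$ is locally hyperbolic, either $n=7$ and $F$ is strictly nearly K\"ahler, or $n=4k+2$ with $k\geq1$ and $(F,4\mu^2h)$ is Einstein--Sasakian.
\item Suppose that $\psi$ is exceptional. If $A$ is not flat, then $(F,4\mu^2h)$ is Sasakian and not Einstein. If $A$ is flat, then the universal cover of $(F,4\mu^2h)$ is Einstein--Sasakian or a nearly parallel $G_2$-manifold.
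\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:const}, $\mu$ is a non-zero constant. In Lemma~\ref{lem:split} we have $u'=2\mu\sqrt{1+u^2}$, so $u=\sinh(2\mu t+C)$. This function is not periodic, so $P$ is an isometry. It is not positive on all of $\R$, so $\xi$ is not complete and the leaves must be. After translating and possibly reversing $t$, we have $u=\sinh(2|\mu|t)$ on an interval $(a,b)\subset(0,\infty)$. With Lemma~\ref{lem:leaves}, this proves (1) and the first claim of (2).

Now $w=1+\cosh2\mu t$. By \eqref{eq:cone}, $(M,\bar g)$ is a slab in the cone over $(F,4\mu^2h)$, and it carries the parallel spinor $\varphi$. If the cone is flat, then $\Omega=0$ by \eqref{eq:ricci}, $g$ is locally hyperbolic, and $(\widetilde F,4\mu^2h)$ is the unit sphere. Both (2) and (3) hold in this case. Otherwise, Theorem~\ref{thm:gallot} shows that the restricted holonomy group $H$ of $\bar g$ is irreducible. We use the Clifford multiplication of $\bar g$ from here on.

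Suppose that $\Omega\neq0$. The distribution $N=\{X:X\cdot\varphi\in i\,TM\cdot\varphi\}$ is parallel. It is non-zero by \eqref{eq:ricci}, so $N=TM$. The equation $X\cdot\varphi=iJX\cdot\varphi$ then defines a parallel orthogonal complex structure $J$. Thus $n$ is even and $\varphi$ is pure, so $\psi$ is exceptional. The cone is K\"ahler and not Ricci-flat, so $(F,4\mu^2h)$ is Sasakian and not Einstein.

Suppose that $\Omega=0$. Then $\bar g$ is Ricci-flat, and Theorem~\ref{thm:wang} applies to the universal cover. If $\psi$ is exceptional, then $n$ is even, so $H\subset\SU(n/2)$ or $H=\Spin(7)$. This completes (3). If $\psi$ is not exceptional, only the first two cases of Theorem~\ref{thm:wang} can occur. For $H=G_2$, the parallel $3$-form $\langle(X\wedge Y\wedge Z)\cdot\varphi,\varphi\rangle$ is a non-zero multiple of the $G_2$-form, so $F$ is strictly nearly K\"ahler. For $H=\SU(2k+1)$, the non-zero parallel spinor $\varphi_+$ is pure and defines a K\"ahler structure, so $(F,4\mu^2h)$ is Einstein--Sasakian. Both structures are defined on $M$ itself, and so on $F$ rather than only on its cover. This proves (2).
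\end{proof}

\subsection{When the Dirac current has a zero}

\begin{theorem}\label{thm:III}
Let $n\geq3$ and suppose that the zero set $Z$ of $V$ is not empty. Then $\psi$ has type~II, $\mu$ is constant, $Z$ is discrete, and $g$ has constant curvature $-4\mu^2$ near $Z$. The whole of $(M,g)$ is locally isometric to real hyperbolic space if and only if $A$ is flat. This is the case when the $\Spin^c$-connection comes from a spin structure, and also when the leaves of $\D$ in $M\smallsetminus Z$ are complete.
\end{theorem}

\begin{proof}
Let $p\in Z$. Then $q=f(p)^2>0$, so $\mu$ is a non-zero constant by Lemma~\ref{lem:const}. The field $E=V/(2\mu)$ satisfies $\bar\nabla E=\Id$. Along a $\bar g$-geodesic $\gamma$ issuing from $p$, both $E$ and $t\gamma'(t)$ vanish at $t=0$ and have covariant derivative $\gamma'$. Hence $E$ is the Euler field in normal coordinates at $p$, and $p$ is an isolated zero. In these coordinates, $\mathcal L_E\bar g=2\bar g$ says that the coefficients of $\bar g$ are constant along rays. By continuity at the origin, $\bar g$ is Euclidean near $p$.

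Wherever $\bar g$ is flat, $E$ is the position vector in suitable local Euclidean coordinates $x$. Then $4\mu^2|x|^2=|V|^2_{\bar g}=(w-2)/w$, and so
\[
g=w^2\bar g=\frac{4\,|dx|^2}{(1-4\mu^2|x|^2)^2},
\]
which is the Poincar\'e metric of curvature $-4\mu^2$. This applies near $p$. If $A$ is flat, then $\bar g$ is Ricci-flat by \eqref{eq:ricci}, hence analytic. Being flat near $p$, it is flat everywhere, and $g$ is locally hyperbolic.

Conversely, let $g$ have constant curvature, necessarily $-4\mu^2$. For orthonormal $X,Y$, equation \eqref{eq:killing} gives $R^\Sigma(X,Y)\psi=2\mu^2X\cdot Y\cdot\psi$, while \eqref{eq:curv} gives $R^\Sigma(X,Y)=2\mu^2X\cdot Y+\frac i2\Omega(X,Y)$. Hence $\Omega=0$.

Finally, suppose that the leaves in the connected manifold $M\smallsetminus Z$ are complete. By Theorem~\ref{thm:II}(1) and \eqref{eq:cone}, $(M\smallsetminus Z,\bar g)$ is a slab in a cone. A small sphere about $p$ is an entire leaf, and $\bar g$ is flat near it. So the cone is flat, and $\Omega=0$ by \eqref{eq:ricci} and continuity.
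\end{proof}

\end{document}
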